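# A short proof of uniqueness and ergodicity for lattice Yang–Mills at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Zhu and Zhu proved that, in an explicit strong-coupling range, the Langevin dynamics of $SO(N)$ or $SU(N)$ lattice Yang–Mills theory on $\mathbb Z^d$ has a unique invariant measure. They also proved that the finite-volume measures converge to it, and that the dynamics is exponentially ergodic in a Wasserstein distance. We derive all three statements from one weighted gradient inequality, whose proof is a short computation with structure constants. The range of couplings is the same, and the rate is slightly better. No coupling of diffusions, path-space tightness or logarithmic Sobolev inequality is needed.

## 1. The theorem

Let $d\ge2$, and let $G$ be $SO(N)$ or $SU(N)$, with Lie algebra $\mathfrak g$. Matrices carry the inner product $\langle Y,Z\rangle=\operatorname{Re}\operatorname{Tr}(YZ^*)$, and $\rho$ is the induced Riemannian distance on $G$.

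Let $E$ be the set of positively oriented edges of $\mathbb Z^d$, and let $\Omega=G^E$. Write $\mathcal C$ for the smooth real functions of finitely many edge variables; these are dense in $C(\Omega)$. For $f\in\mathcal C$, define $\nabla_ef(Q)\in\mathfrak g$ by
$$\langle\nabla_ef(Q),Y\rangle=\frac{d}{ds}\Big|_{s=0}f(\dots,\exp(sY)Q_e,\dots),\qquad Y\in\mathfrak g .$$

For a plaquette $p$, let $Q_p$ be the product of the edge variables around $p$, where an edge traversed backwards contributes $Q_e^*$. The number $\operatorname{Re}\operatorname{Tr}Q_p$ does not depend on the starting point or the direction. The Yang–Mills measure $\mu_L$ on the torus $(\mathbb Z/L\mathbb Z)^d$ has density proportional to
$$\exp\Big(N\beta\sum_p\operatorname{Re}\operatorname{Tr}Q_p\Big)$$
with respect to Haar measure. We regard it as a measure on $\Omega$ by periodic extension.

The Langevin dynamics on $\Omega$ is the Stratonovich system
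$$dQ_e=b_e(Q)Q_e\,dt+\sqrt2\,dB_e\circ Q_e,\qquad b_e=N\beta\sum_{p\ni e}\nabla_e\operatorname{Re}\operatorname{Tr}Q_p, \tag{1}$$
where the $B_e$ are independent standard Brownian motions in $\mathfrak g$. If $p$ is read starting with $e$, then $\nabla_e\operatorname{Re}\operatorname{Tr}Q_p=\Pi(Q_p^*)$, where $\Pi$ is the orthogonal projection onto $\mathfrak g$. So the Itô form of (1) is the system studied in [SZZ]. It is well posed (see §2), and we write $P_t$ for its semigroup.

Let $|e|$ be the distance from the origin to the nearer endpoint of $e$. For $a>1$, put
$$\rho_a(x,y)^2=\sum_{e\in E}a^{-|e|}\rho(x_e,y_e)^2,\qquad W_a(\nu,\nu')^2=\inf_\lambda\int\rho_a^2\,d\lambda ,$$
where $\lambda$ runs over the couplings of $\nu$ and $\nu'$. The space $(\Omega,\rho_a)$ is compact. Finally, for $a\ge 1$, put
$$K_a=\kappa-4(d-1)N|\beta|\,\big(a^{1/2}+a^{-1/2}\big),\qquad
\kappa=\begin{cases}(N-2)/4,&G=SO(N),\\ N/2,&G=SU(N).\end{cases}$$
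Assumption 1.1 of [SZZ] is exactly $K_1>0$. It implies that $K_a>0$ for all $a>1$ close to $1$.

**Theorem.** *Assume $K_1>0$, and fix any $a>1$ with $K_a>0$.*

1. *$(P_t)$ has exactly one invariant probability measure $\mu$.*
2. *The whole sequence $\mu_L$ converges weakly to $\mu$ as $L\to\infty$.*
3. *For all probability measures $\nu,\nu'$ on $\Omega$ and all $t\ge0$,*
$$W_a(\nu P_t,\nu'P_t)\le \mathrm e^{-K_at}\,W_a(\nu,\nu').$$
*In particular, $W_a(\nu P_t,\mu)\le\operatorname{diam}(\Omega,\rho_a)\,\mathrm e^{-K_at}$.*

This contains the main theorem of Shen, Zhu and Zhu [SZZ, Theorem 1.2]. Their explicit rate is $\kappa-4(d-1)N|\beta|(a^{1/2}+1)$, which is smaller than $K_a$ unless $\beta=0$.

### Previous results and proofs

Osterwalder and Seiler [OS] treated strong coupling by cluster expansion, in a range of $\beta$ that shrinks with $N$. I know of three approaches in ranges that do not shrink.

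* **Coupling.** The proof in [SZZ, §§3, 5 and Appendix A] constructs a Kendall–Cranston type coupling on the frame bundle, with cut-offs at the cut locus and the diagonal. It estimates distances by the second variation formula and the index lemma. It then reaches infinite volume by tightness on path space.
* **Logarithmic Sobolev inequalities.** The general route to uniform ergodicity [SZ], [GZ, Ch. 8] combines a volume-uniform logarithmic Sobolev inequality, hypercontractivity, a short-time smoothing bound and finite speed of propagation. In [SZZ2], uniqueness and exponential ergodicity are obtained through functional inequalities for $SO(N)$ Yang–Mills–Higgs models.
* **Mass gap.** Nissim [Ni] proves convergence of the finite-volume measures for $U(N)$ without coupling, after first proving a mass gap. He notes that the argument also applies to $SO(N)$ and $SU(N)$, but does not give uniqueness of the invariant measure.

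Related high-temperature results for spins on manifolds are due to Wick [Wi] and, for translation-invariant laws, to Herry and Leblé [HL].

### What is new

The contribution is the proof. A single finite-dimensional inequality, Lemma 1, shows that the influence of an edge decays both in time and in distance. So the error made by cutting the dynamics off at a box is integrable over *all* times. Statements 1 and 2 follow by integrating this error, and statement 3 is the dual form of the same inequality.

None of the constructions in the list above is used. The proof also gives contraction directly in infinite volume, an exponential rate in statement 2, and a mass gap that is uniform in $N$ (§6).

The individual techniques are classical.

* Lemma 1 is a weighted form of the Bakry–Émery computation [BE], which Carlen and Stroock [CS] applied to infinite products of manifolds.
* The weighted metric and the Cauchy–Schwarz bound for a plaquette come from [SZZ].
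* Comparing volumes by Duhamel's formula is standard [GZ].
* The argument in §5 is Kuwada's [Ku]. Baudoin [Ba] combined this duality with a modified gradient for hypoelliptic diffusions.

All these steps are proved below. We use only textbook facts: Itô calculus, the heat equation on a compact manifold, the Killing form and geodesics of $G$, Rademacher's theorem, and Kantorovich duality.

## 2. Preliminaries

**Vector fields.** Fix an orthonormal basis $(T_\alpha)$ of $\mathfrak g$. For an index $i=(e,\alpha)$, put $X_if=\langle\nabla_ef,T_\alpha\rangle$. These vector fields commute with right translations and are antisymmetric for Haar measure. They satisfy
$$[X_i,X_j]=\sum_kc_{ijk}X_k .$$
Here $c_{ijk}=-\langle[T_\alpha,T_{\alpha'}],T_{\alpha''}\rangle$ if $i,j,k$ are $(e,\alpha),(e,\alpha'),(e,\alpha'')$, and $c_{ijk}=0$ unless the three indices lie on one edge. The array $c$ is totally antisymmetric, and
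$$\sum_{i,j}c_{ijk}c_{ijl}=4\kappa\,\delta_{kl}. \tag{2}$$
Identity (2) says that the Killing form is $(N-2)\operatorname{Tr}(YZ)$ on $\mathfrak{so}(N)$ and $2N\operatorname{Tr}(YZ)$ on $\mathfrak{su}(N)$. Antisymmetry gives
$$\Big[X_j,\sum_iX_i^2\Big]=\sum_{i,k}c_{jik}(X_kX_i+X_iX_k)=0. \tag{3}$$

**Well-posedness of (1).** We use the Doss–Sussmann substitution. Let $U_e$ be the Brownian motion on $G$ given by $dU_e=\sqrt2\,dB_e\circ U_e$ and $U_e(0)=I$. By the product rule, $Q=(U_eR_e)_e$ solves (1) if and only if
$$\dot R_e=U_e^{-1}\,b_e(UR)\,U_eR_e\qquad(e\in E).$$

The formula $\Pi(Q_p^*)$ extends $b_e$ to a $\mathfrak g$-valued polynomial in arbitrary matrices and their adjoints. Since the $U_e$ are unitary, the right side is bounded and Lipschitz on bounded sets for the norm $\sup_e|R_e|$, uniformly in time and in the noise.

Picard iteration, with integrals taken coordinatewise, therefore gives a unique solution on a time interval whose length depends neither on the noise nor on $R(0)\in\Omega$. This solution is adapted and is measurable in $R(0)$. It stays in $\Omega$, because $\dot R_e\in\mathfrak gR_e$, and so it extends to all times. Uniqueness gives the Markov property as usual. By Itô's formula, the generator on $\mathcal C$ is
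$$\mathcal Lf=\sum_iX_i^2f+\sum_e\langle b_e,\nabla_ef\rangle .$$

**Finite volume.** Let $E_n=\{e:|e|\le n\}$ and $\Omega_n=G^{E_n}$. Put
$$S_n=N\beta\sum_{p\subset E_n}\operatorname{Re}\operatorname{Tr}Q_p,\qquad \mathcal L_n=\sum_i\big(X_i^2+(X_iS_n)X_i\big),$$
where $i$ runs over the indices on $E_n$. Let $\pi_n$ be the probability measure on $\Omega_n$ with density proportional to $\exp S_n$.

The operator $\mathcal L_n$ is elliptic on the compact connected manifold $\Omega_n$. It generates a Markov semigroup $P^n_t$, which is symmetric for $\pi_n$. For smooth $f$, the function $u=P_t^nf$ is smooth in $(t,Q)$ and solves $\partial_tu=\mathcal L_nu$.

## 3. The gradient inequality

**Lemma 1.** *Let $a\ge1$. Let $w_e>0$ be weights such that $w_e\le a\,w_{e'}$ whenever $e$ and $e'$ lie in a common plaquette. Put $\Gamma(f)=\sum_ew_e|\nabla_ef|^2$. Then, for all $n$, all $t\ge0$ and all $f\in C^\infty(\Omega_n)$,*
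$$\Gamma(P^n_tf)\le\mathrm e^{-2K_at}\,P^n_t\Gamma(f).$$

*Proof.* Write $u=P^n_tf$ and $u_j=X_ju$, and put $w_j=w_e$ for $j=(e,\alpha)$. Apply $X_j$ to the equation $\partial_tu=\mathcal L_nu$. By (3),
$$(\partial_t-\mathcal L_n)u_j=\sum_i(X_jX_iS_n)\,u_i+\sum_{i,k}(X_iS_n)\,c_{jik}\,u_k .$$
Multiply by $w_ju_j$ and sum over $j$. The last term drops out, because $w_jc_{jik}$ is antisymmetric in $j$ and $k$. Since $\frac12\mathcal L_n(u_j^2)=u_j\mathcal L_nu_j+\sum_i(X_iu_j)^2$, we obtain
$$\tfrac12(\partial_t-\mathcal L_n)\Gamma(u)=-\sum_{i,j}w_j(X_iX_ju)^2+\sum_{i,j}w_j\,u_ju_i\,X_jX_iS_n. \tag{4}$$

*The first sum.* Keep only the pairs $i,j$ on a common edge. On each edge, keep only the antisymmetric part of the matrix $(X_iX_ju)$. By (2),
$$\sum_{i,j}w_j(X_iX_ju)^2\ \ge\ \frac14\sum_{i,j}w_j\Big(\sum_kc_{ijk}u_k\Big)^2=\kappa\,\Gamma(u).$$

*The second sum.* Let $e,e'$ be edges of a plaquette $p$, possibly equal. Differentiating $\operatorname{Re}\operatorname{Tr}Q_p$ in the direction $Y$ at $e$ and $Z$ at $e'$ inserts $\pm Y$ and $\pm Z$ into the product. The result has the form $\pm\operatorname{Re}\operatorname{Tr}(YVZV')$ with $V,V'\in G$. By Cauchy–Schwarz, its absolute value is at most $|Y||Z|$.

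So, with $v_e=|\nabla_eu|$, the plaquette $p$ contributes at most $N|\beta|$ times
$$\Big(\sum_{e\in p}w_ev_e\Big)\Big(\sum_{e\in p}v_e\Big)\le\Big(\sum_{e\in p}w_e\Big)^{1/2}\Big(\sum_{e\in p}w_e^{-1}\Big)^{1/2}\sum_{e\in p}w_ev_e^2 .$$
The product of the two square roots is unchanged if the four weights are multiplied by a constant. To bound it, we may therefore assume that they lie in $[a^{-1/2},a^{1/2}]$. It is then at most
$$\tfrac12\sum_{e\in p}(w_e+w_e^{-1})\le2\big(a^{1/2}+a^{-1/2}\big).$$
Each edge lies in at most $2(d-1)$ plaquettes, so the second sum in (4) is at most $(\kappa-K_a)\Gamma(u)$.

Hence $(\partial_t-\mathcal L_n)\Gamma(u)\le-2K_a\Gamma(u)$. It follows that $s\mapsto\mathrm e^{2K_as}P^n_{t-s}\Gamma(P^n_sf)$ is nonincreasing on $[0,t]$. Compare its values at $0$ and $t$. ∎

In §§4–5 we fix $a>1$ with $K:=K_a>0$, and take
$$w_e=a^{|e|}.$$
These weights are admissible, because $|e|$ and $|e'|$ differ by at most $1$ within a plaquette.

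## 4. Proof of statements 1 and 2

Fix $f\in\mathcal C$, and let $n$ be so large that $f\in C^\infty(\Omega_n)$.

The drifts $b_e$ and $\nabla_eS_n$ agree when $|e|\le n-1$. Elsewhere they differ by at most $M=2(d-1)|\beta|N^{3/2}$, since $|\Pi(Q_p^*)|\le\sqrt N$. Cauchy–Schwarz and Lemma 1 give
$$\big|(\mathcal L-\partial_t)P^n_tf\big|=\big|(\mathcal L-\mathcal L_n)P^n_tf\big|\le M\sum_{|e|>n-1}|\nabla_eP^n_tf|\le\delta_n\,K\mathrm e^{-Kt}, \tag{5}$$
where
$$\delta_n=\delta_n(f)=\frac MK\,\|\Gamma(f)\|_\infty^{1/2}\Big(\sum_{|e|>n-1}a^{-|e|}\Big)^{1/2}\longrightarrow0\qquad(n\to\infty).$$

We integrate (5) in two ways. First, apply Itô's formula to $s\mapsto(P^n_{t-s}f)(Q(s))$, where $Q$ solves (1), and take expectations. This gives
$$\|P_tf-P^n_tf\|_\infty\le\delta_n\qquad\text{for all }t\ge0. \tag{6}$$

Second, let $\nu$ be a probability measure on $\Omega$ such that
$$\nu(\mathcal Lu)=0\qquad\text{for all }u\in C^\infty(\Omega_n). \tag{$I_n$}$$
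Integrating (5) against $\nu$ and over time gives
$$|\nu(f)-\nu(P^n_tf)|\le\delta_n\qquad\text{for all }t\ge0. \tag{7}$$
By Lemma 1, the gradient of $P^n_tf$ tends to $0$ uniformly as $t\to\infty$. Its $\pi_n$-mean is always $\pi_n(f)$. So $P^n_tf\to\pi_n(f)$ uniformly, and
$$|\nu(f)-\pi_n(f)|\le\delta_n. \tag{8}$$

**Convergence.** Fix $n$. For all large $L$, the set $E_{n+1}$ embeds in the torus, and $b_e=\nabla_eS$ for $e\in E_n$, where $S$ is the torus action. For $u\in C^\infty(\Omega_n)$, the function
$$\mathrm e^{S}\mathcal Lu=\sum_iX_i(\mathrm e^{S}X_iu)$$
then has Haar integral zero. So $\mu_L$ satisfies $(I_n)$.

By (8), $|\mu_L(f)-\mu_{L'}(f)|\le2\delta_n$ for all large $L$ and $L'$. Thus $\mu_L(f)$ converges for every $f\in\mathcal C$. Since $\Omega$ is compact and $\mathcal C$ is dense, $\mu_L$ converges weakly to a probability measure $\mu$. The limit satisfies every $(I_n)$, because $\mathcal Lu$ is continuous.

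**Invariance.** By (6) and (7), $|\mu(P_tf)-\mu(f)|\le2\delta_n$ for all large $n$. Hence $\mu P_t=\mu$.

**Uniqueness.** If $\nu$ is invariant and $u\in\mathcal C$, then
$$0=\nu(P_1u-u)=\int_0^1\nu(P_s\mathcal Lu)\,ds=\nu(\mathcal Lu).$$
So $\nu$ satisfies every $(I_n)$. By (8), $\nu(f)=\lim_n\pi_n(f)=\mu(f)$ for all $f\in\mathcal C$. Hence $\nu=\mu$. ∎

## 5. Proof of statement 3

Call $\varphi$ a *subsolution* if $\varphi\in C^\infty([0,1]\times\Omega_m)$ for some $m$ and
$$\partial_s\varphi_s+\tfrac12\Gamma(\varphi_s)\le0 .$$
We use the standard Hamilton–Jacobi form of Kantorovich duality (compare [BoGL, Ku]):
$$\tfrac12W_a(\nu,\nu')^2\le\sup\big\{\nu'(\varphi_1)-\nu(\varphi_0):\varphi\text{ a subsolution}\big\}. \tag{9}$$
This inequality does not involve the dynamics. For completeness, it is proved at the end of this section.

Let $x,y\in\Omega$. Geodesics in $G$ are translates of one-parameter subgroups, so we can write $y_e=\exp(Y_e)x_e$ with $|Y_e|=\rho(x_e,y_e)$. Put $\gamma_s=(\exp(sY_e)x_e)_e$. For $g\in\mathcal C$, Cauchy–Schwarz gives
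$$\frac d{ds}g(\gamma_s)=\sum_e\langle Y_e,\nabla_eg(\gamma_s)\rangle\le\rho_a(x,y)\,\Gamma(g)(\gamma_s)^{1/2}.$$

Let $\varphi$ be a subsolution on $\Omega_m$, let $n\ge m$, and put $A_s=\big(P^n_t\Gamma(\varphi_s)\big)(\gamma_s)$. By Lemma 1,
$$\frac d{ds}\Big[(P^n_t\varphi_s)(\gamma_s)\Big]\le-\tfrac12A_s+\mathrm e^{-Kt}\rho_a(x,y)\,A_s^{1/2}\le\tfrac12\mathrm e^{-2Kt}\rho_a(x,y)^2 .$$
Integrate over $s\in[0,1]$, and let $n\to\infty$ using (6):
$$P_t\varphi_1(y)-P_t\varphi_0(x)\le\tfrac12\mathrm e^{-2Kt}\rho_a(x,y)^2 .$$

Integrate this against a coupling of $\nu$ and $\nu'$. Take the infimum over couplings and the supremum over $\varphi$. By (9), applied to $\nu P_t$ and $\nu'P_t$,
$$W_a(\nu P_t,\nu'P_t)\le\mathrm e^{-Kt}W_a(\nu,\nu').$$
The last assertion of the theorem is the case $\nu'=\mu$. ∎

*Proof of (9).* For $\psi\in C(\Omega)$ and $s>0$, put
$$\psi_s(y)=\min_x\Big\{\psi(x)+\frac{\rho_a(x,y)^2}{2s}\Big\}.$$
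Kantorovich duality on a compact metric space [Vi, Theorem 5.10] states that
$$\tfrac12W_a(\nu,\nu')^2=\sup_{\psi\in C(\Omega)}\{\nu'(\psi_1)-\nu(\psi)\}.$$
The map $\psi\mapsto\psi_1$ is $1$-Lipschitz in the supremum norm. So we may restrict to $\psi\in C^\infty(\Omega_m)$, with $m$ arbitrary. A minimizer $x$ then agrees with $y$ outside $E_m$, and we can work on $\Omega_m$.

The function $(s,y)\mapsto\psi_s(y)$ is locally Lipschitz on $(0,\infty)\times\Omega_m$, being the minimum of a locally equi-Lipschitz family. Also $\psi_s\to\psi$ uniformly as $s\downarrow0$, since $\psi$ is Lipschitz.

Let $(s,y)$ be a point of differentiability, let $x$ be a minimizer there, and put $r=\rho_a(x,y)$. For all $(s',y')$,
$$\psi_{s'}(y')\le\psi(x)+\frac{(r+\rho_a(y,y'))^2}{2s'},$$
with equality at $(s,y)$. Varying $s'$ gives $\partial_s\psi_s(y)=-r^2/(2s^2)$. Taking $y'_e=\exp\big(h\,a^{|e|}\nabla_e\psi_s(y)\big)y_e$ and letting $h\downarrow0$ gives $\Gamma(\psi_s)(y)\le r^2/s^2$. By Rademacher's theorem, $\partial_s\psi_s+\frac12\Gamma(\psi_s)\le0$ almost everywhere.

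Let $\eta$ be a smooth, compactly supported probability density on $(0,\infty)\times\Omega_m$, and put
$$\varphi_s(y)=\iint\psi_{s+\tau}(yz)\,\eta(\tau,z)\,d\tau\,dz .$$
This function is smooth. It is a subsolution by Jensen's inequality, because the $X_i$ commute with right translations. As the support of $\eta$ shrinks to $(0,I)$, we have $\varphi_0\to\psi$ and $\varphi_1\to\psi_1$ uniformly. This proves (9). ∎

The proof of the theorem is complete.

## 6. Further consequences

This section is not needed for the theorem. It shows that the other results stated in the introduction of [SZZ] follow from the same lemma. Assume $K_1>0$, and write $|\nabla f|^2=\sum_e|\nabla_ef|^2$. Recall from §4 that $\pi_n(f)\to\mu(f)$ for $f\in\mathcal C$, and hence for every continuous function of finitely many edges.

**Boundary conditions.** The integration by parts in §4 applies to the Yang–Mills measure in any box containing $E_{n+1}$, with any boundary condition. It also applies to any infinite-volume Gibbs (DLR) measure. Every such measure $\nu$ satisfies $(I_n)$, so (8) gives
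$$|\nu(f)-\mu(f)|\le2\delta_n(f)=O\big(n^{(d-1)/2}a^{-n/2}\big).$$
Thus $\mu$ is the only Gibbs measure. Finite-volume expectations, periodic or not, converge exponentially fast, uniformly in the boundary condition.

**Mass gap.** *Let $f,g\in\mathcal C$ depend on edge sets $\Lambda_f,\Lambda_g$ whose vertex sets are at distance $r\geq 0$. For every $a\ge1$ with $K_a>0$,*
$$|\operatorname{Cov}_\mu(f,g)|\le\frac{a^{-r/2}}{K_a}\,\mu(|\nabla f|^2)^{1/2}\,\mu(|\nabla g|^2)^{1/2}. \tag{10}$$

*Proof.* Use the weights $w_e=a^{\operatorname{dist}(e,\Lambda_f)}$. They equal $1$ on $\Lambda_f$ and are at least $a^r$ on $\Lambda_g$. Integration by parts gives
$$\operatorname{Cov}_{\pi_n}(f,g)=-\int_0^\infty\pi_n(g\,\mathcal L_nP^n_tf)\,dt=\int_0^\infty\sum_{e\in\Lambda_g}\pi_n\big(\langle\nabla_eP^n_tf,\nabla_eg\rangle\big)\,dt .$$
By Cauchy–Schwarz and Lemma 1, the last integrand has absolute value at most
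$$a^{-r/2}\,\mathrm e^{-K_at}\,\pi_n(|\nabla f|^2)^{1/2}\,\pi_n(|\nabla g|^2)^{1/2}.$$
Integrate in $t$ and let $n\to\infty$. ∎

The ratio $K_a/N$ is independent of $N$ for $SU(N)$ and increasing in $N$ for $SO(N)$. So the decay rate $\frac12\log a$ in (10) can be kept fixed as $N\to\infty$. The rate obtained in [SZZ, Remark 4.12] tends to zero.

**Large $N$.** With $a=1$ and $f=g$, (10) is the Poincaré inequality with constant $1/K_1$. Let $W_\ell$ be the trace of the product of edge variables along a loop $\ell$ that traverses each edge $e$ exactly $k_e$ times, in either direction. The real and imaginary parts of $W_\ell$ have $\nabla_e$-gradients of norm at most $k_e\sqrt N$. Hence each part of $W_\ell/N$ has variance at most
$$\frac1{K_1N}\sum_ek_e^2=O(N^{-2}).$$
Since $|W_\ell/N|\le1$, expectations of products of normalized Wilson loops factorize as $N\to\infty$.

**Logarithmic Sobolev inequality.** This step is the same as in [SZZ]. The Bakry–Émery theorem [BE], [BaGL, Ch. 5] concerns the semigroup $T_t$ generated by $\Delta+\nabla S\cdot\nabla$ on a compact connected manifold, with invariant probability measure $\pi$. It states that if $|\nabla T_tf|^2\le\mathrm e^{-2kt}T_t|\nabla f|^2$ for some $k>0$, all $t\ge0$ and all smooth $f$, then
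$$\operatorname{Ent}_\pi(f^2)\le\frac2k\,\pi(|\nabla f|^2).$$
Lemma 1 with $w\equiv1$ gives the hypothesis for $\pi_n$, with $k=K_1$. Letting $n\to\infty$ gives
$$\operatorname{Ent}_\mu(f^2)\le\frac2{K_1}\,\mu(|\nabla f|^2)\qquad(f\in\mathcal C).$$
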